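\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\az}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\de}{\ \stackrel{\mathrm{def}}{=}\ }

\newtheorem{theorem}{Theorem}
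\newtheorem{lem}{Lemma}[section]

\title[The bulk-edge correspondence from an energy partition]{The bulk-edge correspondence\\ from an energy partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drouot's bulk-edge correspondence for elliptic operators that are periodic on either side of an interface. The argument cuts a vanishing trace into three energy ranges. The middle range gives the edge index and the other two give the Chern numbers. The only PDE inputs are elliptic regularity and finite speed of propagation.
\end{abstract}

\maketitle

\section{Introduction}

A crystal insulates at energies that lie in a spectral gap, and each gap carries an integer, its Chern number. Placing two crystals with different Chern numbers side by side forces a current along the line where they meet. The bulk-edge correspondence says that the conductivity of this line is the difference of the two integers, divided by $2\pi$.

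For lattice models this goes back to \cite{Ha:93,KRS:02,EG:02,EGS:05}. Drouot \cite{Dr:21} established it for general second order elliptic operators, by a semiclassical argument. Here we derive his theorem, under the same hypotheses, from a trace identity whose proof takes a few lines of algebra.

\subsection{Setting and main result}\label{sec:11}

Consider a differential operator
\[
P \de \sum_{|\az| \leq 2} p_\az(x) D_x^\az, \qquad p_\az \in C_b^\infty(\R^2,\C), \qquad D_x \de -i\p_x,
\]
with the following properties:
\begin{itemize}
\item[\textbf{(a)}] $P$ is symmetric on $C_0^\infty(\R^2) \subset L^2(\R^2)$;
\item[\textbf{(b)}] $\sum_{|\az|=2} p_\az(x)\xi^\az \geq c|\xi|^2$ for some $c>0$ and all $x, \xi \in \R^2$;
\item[\textbf{(c)}] on $\{\pm x_2 \geq L\}$, $P$ agrees with an operator $P_\pm = \sum_{|\az|\leq 2} p_{\az,\pm}(x) D_x^\az$ whose coefficients are smooth and $\Z^2$-periodic.
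\end{itemize}
By periodicity, $P_\pm$ inherit \textbf{(a)} and \textbf{(b)}. All three operators are selfadjoint with domain $H^2(\R^2)$ and bounded below. No periodicity is required inside the strip $|x_2| \leq L$.

Let $\lambda_0 \notin \sigma(P_+) \cup \sigma(P_-)$, and take $\epsilon > 0$ with
\begin{equation}\label{eq:gap}
[\lambda_0-2\epsilon,\lambda_0+2\epsilon] \cap \sigma(P_\pm) = \emptyset.
\end{equation}
A \emph{switch function} is an $f \in C^\infty(\R,\R)$ that equals $0$ on $(-\infty,-\ell]$ and $1$ on $[\ell,\infty)$, for some $\ell>0$. Choose one, and choose $g \in C^\infty(\R,\R)$ equal to $1$ on $(-\infty,\lambda_0-\epsilon]$ and to $0$ on $[\lambda_0+\epsilon,\infty)$. Neither has to be monotone. The edge index is
\begin{equation}\label{eq:edge}
\II_e(P) \de \Tr\Big( i\big[P,f(x_1)\big] \, g'(P) \Big).
\end{equation}

For $\xi \in \R^2$, introduce the following operators on $L^2(\Tt^2)$, where $\Tt^2 = \R^2/\Z^2$:
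\[
P_\pm(\xi) \de \sum_{|\az| \leq 2} p_{\az,\pm}(x) (D_x+\xi)^\az, \qquad \Pi_\pm(\xi) \de \1_{(-\infty,\lambda_0]}\big(P_\pm(\xi)\big).
\]
Because of the gap, the finite rank projections $\Pi_\pm(\xi)$ depend smoothly on $\xi$. Their ranges form the Bloch bundle $\EE_\pm$ over $\R^2/(2\pi\Z)^2$. With the conventions of \cite[\S4.1]{Dr:21}, its Chern number is
\begin{equation}\label{eq:chern}
c_1(\EE_\pm) = \frac{i}{2\pi} \int_{[0,2\pi]^2} \Tr_{L^2(\Tt^2)} \Big( \Pi_\pm(\xi) \big[\p_1 \Pi_\pm(\xi), \p_2 \Pi_\pm(\xi)\big] \Big) d\xi.
\end{equation}

\begin{theorem}[Drouot]\label{thm:main}
Assume \textbf{\upshape(a)}, \textbf{\upshape(b)}, \textbf{\upshape(c)} and \eqref{eq:gap}. Then the operator in \eqref{eq:edge} is trace-class, and
\[
2\pi \cdot \II_e(P) = c_1(\EE_+) - c_1(\EE_-).
\]
\end{theorem}

\subsection{Strategy}

Let $K = [g(P),f(x_1)]$ and let $\chi = \chi(x_2)$ have compact support. The kernel of $K$ vanishes on the diagonal, so $\Tr(\chi K) = 0$. We insert in this trace a smooth partition of unity in energy,
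\[
\Id = A^2 + \Psi + \tB^2.
\]
Here $A$, $\Psi$, $\tB$ are functions of $P$. The first lives at energies where $g=1$, the second inside the gap, and the third where $g=0$.

As $\chi \to 1$, the middle term $\Tr(\chi K \Psi)$ tends to $-i\,\II_e(P)$. For the outer terms, note that $AKA = \tB K \tB = 0$, because $g$ is constant on each of the two ranges. Hence
\[
\Tr(\chi K A^2) = \Tr\big([A,\chi]KA\big), \qquad \Tr\big(\chi K \tB^2\big) = \Tr\big([\tB,\chi]K\tB\big).
\]
The commutators confine these traces to the places where $\chi$ varies, which are deep in the bulk. There, $A$, $g(P)$ and $\Id - \tB$ all reduce to the spectral projection of $P_\pm$ below $\lambda_0$. The two traces then add up to the Kubo formula for the Chern numbers.

\subsection{Relation to earlier work}

The proof in \cite{Dr:21} shows that $\II_e(P)$ does not depend on the interface, deforms $P$ to a two-scale operator, and reduces this operator by a Grushin problem. It then expands a semiclassical trace and builds a special frame to recognize the Chern number. None of these steps is needed here.

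Our argument is closest to that of Elgart--Graf--Schenker \cite[\S2]{EGS:05} for lattice Hamiltonians, which is the shortest earlier route that we know. Their method was carried to continuous magnetic operators by Taarabt \cite{Ta:14} and to curved interfaces by Drouot--Zhu \cite{DZ:24}. It also starts from the vanishing trace of a cut-off commutator $[g(P),f]$. It compares this commutator with the current through the Helffer--Sj\"ostrand formula, which leaves an integral of a product of three resolvents and two current operators. That remainder is shown to converge in trace norm to a bulk operator. The limit is finally evaluated by cutting it with three sharp spectral projections of the bulk Hamiltonian.

Both the vanishing trace and the three energy ranges are thus taken from \cite{EGS:05}. Our contribution is to make the cut at the outset, smoothly, and with functions of the \emph{interface} operator. The resolvent remainder then never arises, so it has to be neither estimated nor evaluated. What takes its place is an exact identity between three traces (Theorem \ref{thm:id}), which we have not found in the literature. It involves only smoothing operators, so the unboundedness of $P$ causes no difficulty, and the passage to the bulk is dominated convergence for one scalar integral.

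The supporting tools are known, and we include their proofs. The kernel bounds of Lemma \ref{lem:loc} follow the wave equation method of Cheeger--Gromov--Taylor \cite{CGT:82}. Variants of Lemma \ref{lem:chain} appear in \cite{EG:02} and \cite[\S2]{Dr:21}. Summing switch functions over translates, as in \S\ref{sec:4}, is a device of Avron--Seiler--Simon \cite{ASS:94}. Algebras of local operators, with ideals attached to interfaces, come from coarse geometry; see \cite{LT:22,MS:26}. For a related reading of the Chern number as a real-space current, see Kitaev \cite[Appendix C]{Ki:06}.

Other approaches to continuous models go through K-theory or KK-theory \cite{KS:04,LT:22,MS:26}, magnetic perturbation theory \cite{CMT:21}, or deformation and spectral flow \cite{Ba:26}. These works treat situations that we do not, such as constant magnetic fields or curved boundaries.

\subsection{Perspectives}

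The proof of Theorem \ref{thm:id} uses neither periodicity nor the gap, so the identity may be of use in other models. The gap is essential in the remaining steps. In particular, our argument does not reach the mobility gaps of \cite{EGS:05}. Nor does it address the microlocal conjecture formulated in \cite[\S1.4]{Dr:21}.

\subsection{Notations}

\begin{itemize}
\item $C_b^\infty$ consists of the smooth functions that are bounded with all their derivatives, $\SSS$ is the Schwartz class, and $\lr{x} = (1+|x|^2)^{1/2}$.
\item $x,y,z$ are points of $\R^2$, and $T(x,y)$ is the integral kernel of an operator $T$.
\item $\widehat{F}(t) = \int e^{-its}F(s)\,ds$, and $O(r^{-\infty})$ means $O(r^{-N})$ for every $N$.
\item $f_1$ is multiplication by $f(x_1)$, $G = g(P)$, and $\Pi_\pm = \1_{(-\infty,\lambda_0]}(P_\pm)$.
\item Cyclicity always means $\Tr(ST) = \Tr(TS)$ with $S$ bounded and $T$ trace-class.
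\end{itemize}

\section{The edge index}\label{sec:2}

This section contains the analysis. We show that smooth functions of $P$ are local, and we rewrite $\II_e(P)$ in terms of such functions.

\subsection{Local operators}\label{sec:21}

Let $\AAA$ be the set of operators on $L^2(\R^2)$ with a smooth kernel such that, for all $\az \in \N^4$ and $N \in \N$,
\[
|\p^\az T(x,y)| \leq C_{\az,N} \lr{x-y}^{-N}.
\]
For $j=1,2$, let $\AAA_j \subset \AAA$ be the subset where these bounds hold with an extra factor $\lr{y_j}^{-N}$. Since $\lr{x_j} \leq 2 \lr{x-y}\lr{y_j}$, and symmetrically, one may equally use $\lr{x_j}^{-N}$. The following facts are elementary.
\begin{itemize}
\item[\textbf{(i)}] $\AAA$ is an algebra of bounded operators, and $\AAA_1, \AAA_2$ are two-sided ideals. All three are stable under composition with differential operators that have $C_b^\infty$ coefficients, and in particular with $C_b^\infty$ functions. If the coefficients vanish for large $|x_j|$, the composition lies in $\AAA_j$.
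\item[\textbf{(ii)}] If $T \in \AAA$, and $u \in C^\infty(\R)$ is constant on $(-\infty,-\ell]$ and on $[\ell,\infty)$, then $[T,u(x_j)] \in \AAA_j$. Indeed, its kernel $T(x,y)\big(u(y_j)-u(x_j)\big)$ vanishes where $|x_j| > \ell + |x-y|$.
\item[\textbf{(iii)}] An operator $T \in \AAA_1 \cap \AAA_2$ has its kernel in $\SSS(\R^4)$. Therefore it is trace-class, and $\Tr T = \int T(x,x)\,dx$.
\end{itemize}

\subsection{Two properties of the functional calculus}

The first lemma says that $\vp(P)$ is local, and that far from the interface it sees only the bulk.

\begin{lem}\label{lem:loc}
Let $\vp \in C^\infty(\R)$ vanish near $+\infty$. Then $\vp(P), \vp(P_\pm) \in \AAA$, and for all $\az$ and $N$,
\begin{equation}\label{eq:loc}
\big| \p^\az \big(\vp(P) - \vp(P_\pm)\big)(x,y) \big| \leq C_{\az,N} \lr{y_2}^{-N} \qquad \text{when } \pm y_2 \geq 0.
\end{equation}
In particular, $\vp(P) \in \AAA_2$ if $\vp(P_+) = \vp(P_-) = 0$.
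\end{lem}

The second is a chain rule under the trace.

\begin{lem}\label{lem:chain}
Let $\psi \in C_0^\infty(\R)$ be equal to $1$ on $\supp g'$ and to $0$ on $\sigma(P_+) \cup \sigma(P_-)$, and set $\Psi = \psi(P)$. Then $[P,f_1]g'(P)$ and $[G,f_1]\Psi$ belong to $\AAA_1 \cap \AAA_2$, and
\begin{equation}\label{eq:chain}
\II_e(P) = i \Tr\big( [G,f_1] \Psi \big).
\end{equation}
This number is the same for all switch functions $f$.
\end{lem}

\subsection{Proofs of Lemmas \ref{lem:loc} and \ref{lem:chain}}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
\textbf{1.} Let $Q$ stand for any of $P, P_+, P_-$. Fix $\mu$ such that $Q+\mu \geq 1$ in all three cases, and set $\Lambda = (Q+\mu)^{1/2}$. By elliptic regularity, $\Lambda^{-2k}$ is bounded from $L^2$ to $H^{2k}$ for each $k \in \N$. By duality it is bounded from $H^{-2k}$ to $L^2$.

For $F \in \SSS(\R)$, write $F(\Lambda) = \Lambda^{-2k} \cdot \Lambda^{4k}F(\Lambda) \cdot \Lambda^{-2k}$. The map $x \mapsto \delta_x \in H^{-2k}$ has bounded continuous derivatives up to order $2k-2$. It follows that $F(\Lambda)$ has the smooth kernel $\lr{F(\Lambda)\delta_y,\delta_x}$, with
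\begin{equation}\label{eq:sob}
\sup_{x,y} \big|\p^\az F(\Lambda)(x,y)\big| \leq C_\az \sup_{s} \big|s^{4k} F(s)\big|, \qquad k = |\az|+1.
\end{equation}

\textbf{2.} We recall why $\p_t^2 w + (Q+\mu)w = 0$ has finite speed of propagation. Up to lower order terms, $Q = -\dive(M\nabla)$ with $M(x)$ real symmetric and $c \leq M \leq v^2$ for some $v>0$. For a smooth solution $w$, the energy density $e = |\p_t w|^2 + M\nabla w \cdot \nabla \overline{w} + |w|^2$ satisfies
\[
\p_t e \leq \dive X + Ce, \qquad X \de 2\Re\big(\p_t \overline{w} \, M\nabla w\big), \qquad |X| \leq ve.
\]
By Gr\"onwall's inequality, the integral of $e$ over the shrinking disk $|x-x_0| \leq v(t_0-t)$ vanishes for $0 \leq t \leq t_0$ if it does at $t=0$.

For $u \in C_0^\infty(\R^2)$, apply this to the smooth solution $\cos(t\Lambda)u$, which is even in $t$. Its support stays within distance $v|t|$ of $\supp u$. Suppose moreover that $\supp u \subset \{\pm x_2 > L + v|t|\}$. Then up to time $|t|$ the solution for $P$ also solves the equation for $P_\pm$. By uniqueness, $\cos(t\Lambda)u$ is the same for $Q = P$ and $Q = P_\pm$.

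\textbf{3.} The function $F(s) = \vp(s^2-\mu)$ is even, belongs to $C_0^\infty(\R)$, and satisfies $F(\Lambda) = \vp(Q)$. Take an even $\rho \in C_0^\infty\big((-1,1)\big)$ equal to $1$ near $0$. For $r \geq 1$, set
\[
F_r(s) \de \frac{1}{2\pi} \int_\R \rho(t/r) \widehat{F}(t) \cos(ts) \, dt.
\]
Since $\widehat F \in \SSS(\R)$, we have $F - F_r = O(r^{-\infty})$ in $\SSS(\R)$. By \eqref{eq:sob}, the kernel of $\vp(Q) - F_r(\Lambda)$ and each of its derivatives are $O(r^{-\infty})$, uniformly in $x,y$. By Step 2, the kernel of $F_r(\Lambda)$ vanishes where $|x-y| > vr$. It is the same for $P$ and $P_\pm$ where $\pm y_2 > L + vr$.

The choice $r = |x-y|/(2v)$ gives $\vp(Q) \in \AAA$, and the choice $r = (\pm y_2 - L)/(2v)$ gives \eqref{eq:loc}. When these numbers are less than $1$, the bounds follow from \eqref{eq:sob} directly. For the last claim, take the geometric mean of \eqref{eq:loc} and the bound that defines $\AAA$.
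\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
\textbf{1.} By Lemma \ref{lem:loc}, $G, g'(P) \in \AAA$ and $\Psi \in \AAA_2$. The coefficients of $[P,f_1]$ vanish for large $|x_1|$. By \textbf{(i)} and \textbf{(ii)}, the operators
\[
J \de [P,f_1]\Psi, \qquad [P,f_1]g'(P) = J g'(P), \qquad [G,f_1]\Psi
\]
all lie in $\AAA_1 \cap \AAA_2$. By \textbf{(iii)} they are trace-class.

\textbf{2.} The range of $\Psi$ lies in $H^2(\R^2)$, which $f_1$ preserves. So we may differentiate $e^{isP} f_1 e^{i(t-s)P}\Psi$ strongly in $s$. This gives Duhamel's formula and then, by cyclicity, the trace:
\[
\big[e^{itP},f_1\big]\Psi = i\int_0^t e^{isP} J e^{i(t-s)P} ds, \qquad \Tr\Big(\big[e^{itP},f_1\big]\Psi\Big) = it \Tr\big(Je^{itP}\big).
\]
The operator on the left has trace norm at most $|t| \cdot \|J\|_{\Tr}$. As $P$ is bounded below, some $g_0 \in C_0^\infty(\R)$ agrees with $g$ near $\sigma(P)$. Integrating against $\widehat{g_0}(t)\,dt/2\pi$ gives $\Tr([G,f_1]\Psi) = \Tr(Jg'(P))$, which is \eqref{eq:chain}.

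\textbf{3.} Two switch functions differ by some $u \in C_0^\infty(\R)$. The operator $u(x_1)\Psi$ is trace-class by \textbf{(i)} and \textbf{(iii)}, and $G$ commutes with $\Psi$. Hence
\[
\Tr\big([G,u(x_1)]\Psi\big) = \Tr\big(G \cdot u(x_1)\Psi\big) - \Tr\big(u(x_1)\Psi \cdot G\big) = 0. \qedhere
\]
\end{proof}

\section{Reduction to the bulk}\label{sec:3}

\subsection{An energy partition}

Choose $a, b \in C^\infty(\R,\R)$ that drop from $1$ to $0$ just before and just after $g$ does:
\[
a(\lambda) = \begin{cases} 1 & \text{for } \lambda \leq \lambda_0-2\epsilon, \\ 0 & \text{for } \lambda \geq \lambda_0-\epsilon, \end{cases} \qquad
b(\lambda) = \begin{cases} 1 & \text{for } \lambda \leq \lambda_0+\epsilon, \\ 0 & \text{for } \lambda \geq \lambda_0+2\epsilon. \end{cases}
\]
The function $\psi = 1 - a^2 - (1-b)^2$ is supported in $[\lambda_0-2\epsilon,\lambda_0+2\epsilon]$ and equals $1$ on $[\lambda_0-\epsilon,\lambda_0+\epsilon]$. So Lemma \ref{lem:chain} applies to it. Set $A = a(P)$, $B = b(P)$, $\tB = \Id - B$ and $\Psi = \psi(P)$. These operators commute with $G$, and
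\begin{equation}\label{eq:rel}
A^2 + \Psi + \tB^2 = \Id, \qquad GA = A, \qquad G\tB = 0.
\end{equation}
In the bulk the three cutoffs are indistinguishable: by \eqref{eq:gap},
\begin{equation}\label{eq:bulk}
a(P_\pm) = g(P_\pm) = b(P_\pm) = \Pi_\pm.
\end{equation}

\subsection{The trace identity}

For a smooth function $u = u(x_2)$ that is constant near $-\infty$ and near $+\infty$, define
\begin{equation}\label{eq:kappa}
\kappa(u) \de \Tr\Big( [B,u] \, G \, [B,f_1] \Big) - \Tr\Big( [A,u] \, [G,f_1] \, A \Big).
\end{equation}
By Lemma \ref{lem:loc}, $A,B,G \in \AAA$. Each product in \eqref{eq:kappa} therefore has one factor in $\AAA_1$ and one in $\AAA_2$, and is trace-class. The number $\kappa(u)$ is linear in $u$.

\begin{theorem}\label{thm:id}
If $\chi = \chi(x_2)$ is smooth and compactly supported, then
\[
\Tr\big( \chi \, [G,f_1] \, \Psi \big) = \kappa(\chi).
\]
\end{theorem}

\begin{proof}
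\textbf{1.} Let $K = [G,f_1]$. The operator $\chi K$ belongs to $\AAA_1 \cap \AAA_2$, and its kernel vanishes on the diagonal. By \textbf{(iii)} and \eqref{eq:rel},
\begin{equation}\label{eq:zero}
0 = \Tr(\chi K) = \Tr(\chi K A^2) + \Tr(\chi K \Psi) + \Tr\big(\chi K \tB^2\big).
\end{equation}

\textbf{2.} From \eqref{eq:rel} we get $AKA = Af_1A - Af_1A = 0$ and $\tB K \tB = 0$. Thus, for $S = A$ and for $S = \tB$, cyclicity gives
\[
\Tr(\chi K S^2) = \Tr(S \chi K S) = \Tr\big([S,\chi] K S\big).
\]
Finally, $[\tB,\chi] = -[B,\chi]$ and $K\tB = G f_1 \tB = G[B,f_1]$. So the outer terms in \eqref{eq:zero} add up to $-\kappa(\chi)$.
\end{proof}

\section{Relation to the Chern index}\label{sec:4}

It remains to evaluate $\kappa$ on a switch function placed far from the interface. Lemma \ref{lem:chain} allows us to replace $f$ by the switch function $t \mapsto \int_0^1 f(t-s)\,ds$. Its derivative is $f(t)-f(t-1)$, and the integer translates of this derivative sum to $1$. We may therefore assume from now on that
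\begin{equation}\label{eq:sum}
\sum_{m \in \Z} \big( f(t+m) - f(s+m) \big) = t-s, \qquad s,t \in \R.
\end{equation}

\subsection{Floquet--Bloch theory}

We use the following standard facts \cite[\S XIII.16]{RS:78}, \cite{Ku:16}. The Bloch transform $u \mapsto \sum_{m \in \Z^2} e^{-i\xi\cdot(x+m)}u(x+m)$ is unitary from $L^2(\R^2)$ onto $L^2\big([0,2\pi]^2, \frac{d\xi}{(2\pi)^2}; L^2(\Tt^2)\big)$. It decomposes $P_\pm$ into the fibers $P_\pm(\xi)$, hence $\Pi_\pm$ into the fibers $\Pi_\pm(\xi)$.

If $T \in \AAA$ commutes with $\Z^2$-translations, its fiber $T(\xi)$ is the operator on $L^2(\Tt^2)$ with smooth kernel
\[
T(\xi)(x,y) = \sum_{m \in \Z^2} e^{i\xi\cdot(y-x-m)} \, T(x+m,y).
\]
The fiber of a product is the product of the fibers. The commutator $[T,x_j]$, with kernel $T(x,y)(y_j-x_j)$, is again a periodic element of $\AAA$. Differentiating the sum above in $\xi$, and integrating it over $x=y$ and over $\xi$, gives respectively
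\begin{equation}\label{eq:floq}
[T,x_j](\xi) = -i\,\p_j T(\xi), \qquad \int_{[0,1]^2} T(x,x)\,dx = \int_{[0,2\pi]^2} \Tr_{L^2(\Tt^2)} T(\xi) \, \frac{d\xi}{(2\pi)^2}.
\end{equation}
By \eqref{eq:bulk} and Lemma \ref{lem:loc}, all this applies to $T = \Pi_\pm$.

\subsection{The bulk limit}

\begin{lem}\label{lem:bulk}
As $n \to \pm\infty$ through the integers, $\kappa\big(f(x_2-n)\big) \to \dfrac{i}{2\pi} \, c_1(\EE_\pm)$.
\end{lem}

\begin{proof}
\textbf{1.} Fix the sign and write $\Pi = \Pi_\pm$. For $T \in \AAA$, let $T_n(x,y) = T(x+ne_2,y+ne_2)$, where $e_2 = (0,1)$. We express \eqref{eq:kappa} through kernels and translate all variables by $ne_2$:
\begin{align*}
\kappa\big(f(x_2-n)\big) = \int_{\R^6} & \big(f(y_2)-f(x_2)\big) \Big\{ B_n(x,y) G_n(y,z) B_n(z,x) \big(f(x_1)-f(z_1)\big) \\
& - A_n(x,y) G_n(y,z) A_n(z,x) \big(f(z_1)-f(y_1)\big) \Big\} \, dx\,dy\,dz.
\end{align*}
Let $d = |x-y|+|y-z|$. The integrand is $O(\lr{d}^{-7})$ uniformly in $n$, and it vanishes unless $|x_1|, |x_2| \leq \ell + d$. This provides an integrable majorant. By \eqref{eq:loc}, \eqref{eq:bulk} and the periodicity of $\Pi$, the kernels $A_n$, $B_n$, $G_n$ converge pointwise to that of $\Pi$. Hence the limit exists and equals
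\[
\kappa_\pm \de \int_{\R^6} \Pi(x,y)\Pi(y,z)\Pi(z,x) \big(f(y_2)-f(x_2)\big) \big(f(x_1) - 2f(z_1) + f(y_1)\big) \, dx\,dy\,dz.
\]

\textbf{2.} The product of the three kernels is unchanged when $x,y,z$ are shifted by the same $m \in \Z^2$. So we may restrict $x$ to $[0,1]^2$ and sum the remaining factors over $m$. By \eqref{eq:sum}, this sum is $(y_2-x_2)\big((x_1-z_1)-(z_1-y_1)\big)$. In other words,
\[
\kappa_\pm = \int_{[0,1]^2} T(x,x)\,dx, \qquad T \de [\Pi,x_2] \, \Pi \, [\Pi,x_1] - [\Pi,x_2] \, [\Pi,x_1] \, \Pi.
\]

\textbf{3.} By the first formula in \eqref{eq:floq}, the fiber of $T$ is $-\p_2\Pi \cdot \Pi \cdot \p_1\Pi + \p_2\Pi \cdot \p_1\Pi \cdot \Pi$, evaluated at $\xi$. The second formula, cyclicity and \eqref{eq:chern} now give
\[
\kappa_\pm = -\int_{[0,2\pi]^2} \Tr_{L^2(\Tt^2)}\Big( \Pi(\xi) \big[\p_1\Pi(\xi),\p_2\Pi(\xi)\big] \Big) \frac{d\xi}{(2\pi)^2} = \frac{i}{2\pi} \, c_1(\EE_\pm). \qedhere
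\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The trace-class property is part of Lemma \ref{lem:chain}. The functions $\chi_n(x_2) = f(x_2+n) - f(x_2-n)$ have compact support, are uniformly bounded, and tend to $1$ pointwise as $n \to +\infty$. Since $[G,f_1]\Psi$ has a Schwartz kernel, \eqref{eq:chain}, Theorem \ref{thm:id} and Lemma \ref{lem:bulk} yield
\begin{align*}
\II_e(P) & = i\lim_{n \to +\infty} \Tr\big(\chi_n [G,f_1]\Psi\big) = i \lim_{n \to +\infty} \Big( \kappa\big(f(x_2+n)\big) - \kappa\big(f(x_2-n)\big) \Big) \\
& = i \cdot \frac{i}{2\pi} \big( c_1(\EE_-) - c_1(\EE_+) \big) = \frac{c_1(\EE_+) - c_1(\EE_-)}{2\pi}. \qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{CMT21}

\bibitem[ASS94]{ASS:94}
J.~E. Avron, R.~Seiler and B.~Simon,
\emph{Charge deficiency, charge transport and comparison of dimensions.}
Comm. Math. Phys., \textbf{159}:399--422, 1994.

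\bibitem[B26]{Ba:26}
G.~Bal,
\emph{Interface currents of magnetized differential systems: quantization and bulk-interface correspondence.}
Preprint, arXiv:2611.29719.

\bibitem[CGT82]{CGT:82}
J.~Cheeger, M.~Gromov and M.~Taylor,
\emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.}
J. Differential Geom., \textbf{17}:15--53, 1982.

\bibitem[CMT21]{CMT:21}
H.~D. Cornean, M.~Moscolari and S.~Teufel,
\emph{From orbital magnetism to bulk-edge correspondence.}
arXiv:2107.13456.

\bibitem[D21]{Dr:21}
A.~Drouot,
\emph{Microlocal analysis of the bulk-edge correspondence.}
Comm. Math. Phys., \textbf{383}:2069--2112, 2021; arXiv:1909.10474.

\bibitem[DZ24]{DZ:24}
A.~Drouot and X.~Zhu,
\emph{The bulk-edge correspondence for curved interfaces.}
arXiv:2408.07950.

\bibitem[EG02]{EG:02}
P.~Elbau and G.~M. Graf,
\emph{Equality of bulk and edge Hall conductance revisited.}
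Comm. Math. Phys., \textbf{229}:415--432, 2002.

\bibitem[EGS05]{EGS:05}
A.~Elgart, G.~M. Graf and J.~H. Schenker,
\emph{Equality of the bulk and edge Hall conductances in a mobility gap.}
Comm. Math. Phys., \textbf{259}:185--221, 2005.

\bibitem[H93]{Ha:93}
Y.~Hatsugai,
\emph{Chern number and edge states in the integer quantum Hall effect.}
Phys. Rev. Lett., \textbf{71}:3697--3700, 1993.

\bibitem[KRS02]{KRS:02}
J.~Kellendonk, T.~Richter and H.~Schulz-Baldes,
\emph{Edge current channels and Chern numbers in the integer quantum Hall effect.}
Rev. Math. Phys., \textbf{14}:87--119, 2002.

\bibitem[KS04]{KS:04}
J.~Kellendonk and H.~Schulz-Baldes,
\emph{Boundary maps for $C^*$-crossed products with $\R$ with an application to the quantum Hall effect.}
Comm. Math. Phys., \textbf{249}:611--637, 2004.

\bibitem[K06]{Ki:06}
A.~Kitaev,
\emph{Anyons in an exactly solved model and beyond.}
Ann. Physics, \textbf{321}:2--111, 2006.

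\bibitem[K16]{Ku:16}
P.~Kuchment,
\emph{An overview of periodic elliptic operators.}
Bull. Amer. Math. Soc., \textbf{53}:343--414, 2016.

\bibitem[LT22]{LT:22}
M.~Ludewig and G.~C. Thiang,
\emph{Cobordism invariance of topological edge-following states.}
Adv. Theor. Math. Phys., \textbf{26}:673--710, 2022.

\bibitem[MS26]{MS:26}
A.~Martinian and T.~Stoiber,
\emph{Kubo formulas and bulk-edge correspondence for curved boundaries.}
Preprint, arXiv:2608.29524.

\bibitem[RS78]{RS:78}
M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators.}
Academic Press, 1978.

\bibitem[T14]{Ta:14}
A.~Taarabt,
\emph{Equality of bulk and edge Hall conductances for continuous magnetic random Schr\"odinger operators.}
Preprint, arXiv:1403.7767.

\end{thebibliography}

\end{document}
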